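\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\DeclareMathOperator{\WO}{WO}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\suc}{succ}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\LL}{\mathbb{L}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim}{Claim}
\newtheorem*{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{remark}{Remark}
\newtheorem{quest}[thm]{Question}

\title{The ultrafilters that have a coanalytic base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that an ultrafilter on $\omega$ has a coanalytic base if and only if it is $\mathbf\Delta^1_2$ and not Ramsey. This gives the converse of a theorem of Schilhan. For each real $r$ we also characterize the ultrafilters with a $\Pi^1_1(r)$ base and those with a $\Pi^1_2(r)$ base. Moreover we prove in ZFC that the following holds for $n=1,2$, and for all $n\geq 1$ with at most one exception: an ultrafilter has a $\mathbf\Pi^1_n$ base iff it is $\mathbf\Delta^1_{n+1}$ and some $\mathbf\Delta^1_n$ partition of $[\omega]^\omega$ has no homogeneous set in it.
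\end{abstract}
\maketitle

\section{Introduction}

Many maximal families of reals cannot be analytic but can be coanalytic. Miller \cite{Miller} obtained such examples by a coding method in $L$. T\"ornquist \cite{Tornquist} later showed in ZFC that a $\mathbf\Sigma^1_2$ mad family can be traded for a $\mathbf\Pi^1_1$ one. Similar reductions are known for maximal independent families \cite{BFK} and towers \cite{FS}, and they are lifted to higher levels, under a weak form of uniformization, in \cite{FKLM}. This paper is about the corresponding problem for ultrafilters.

All ultrafilters are nonprincipal and on $\omega$. A \emph{base} for $\U$ is a set $X\subseteq\U$ such that every member of $\U$ has a subset in $X$. If $\U$ has a $\Pi^1_n(r)$ base, then $\U$ is $\Sigma^1_{n+1}(r)$, and by passing to complements it is $\Delta^1_{n+1}(r)$. A \emph{coloring} is a map $c\colon[\omega]^2\to 2$, and $x$ is \emph{homogeneous} for $c$ if $c$ is constant on $[x]^2$. The ultrafilter $\U$ is \emph{Ramsey} if it contains a homogeneous set for every coloring. A set $A\subseteq[\omega]^\omega$ is \emph{$\U$-Ramsey} if some $x\in\U$ is homogeneous for $A$, that is, $[x]^\omega\subseteq A$ or $[x]^\omega\cap A=\emptyset$.

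The main theorem of Schilhan's paper \cite{Schilhan} says that a Ramsey ultrafilter has no coanalytic base. He also built $\Pi^1_1$ bases for a P-point and for a Q-point in $L$, and showed that $\U\otimes\U$ has a $\Pi^1_n(r)$ base whenever $\U$ is $\Delta^1_{n+1}(r)$. Later work made such objects compatible with $\mathfrak u=\aleph_2$ \cite{Schilhan2} and with a $\Delta^1_3$ well-order of a continuum of size $\aleph_2$ \cite{BFS}. These positive results either construct a special ultrafilter or replace the given one by another. We ask when a \emph{given} ultrafilter has a simple base. In Section~\ref{sec:main} we show that Schilhan's obstruction is the only one.

\begin{thm}\label{thm:main}
An ultrafilter has a $\mathbf\Pi^1_1$ base if and only if it is $\mathbf\Delta^1_2$ and not Ramsey. Moreover, for every $n\geq 1$, a $\Delta^1_{n+1}(r)$ ultrafilter that contains no homogeneous set for the coloring $c$ has a $\Pi^1_n(r,c)$ base.
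\end{thm}

The coding behind this is explained in Section~\ref{sec:coding}. The parameter $c$ cannot be omitted (Corollary~\ref{cor:parameter}). In Section~\ref{sec:keys} we find a way to recover a suitable coloring from the coding set itself, and in Section~\ref{sec:light} this yields the exact lightface statement. Here $\omega_1^{r,y}$ is the least ordinal not recursive in $r\oplus y$.

\begin{thm}\label{thm:light}
For an ultrafilter $\U$ and a real $r$, the following are equivalent.
\begin{enumerate}
\item $\U$ has a $\Pi^1_1(r)$ base.
\item $\U$ is $\Delta^1_2(r)$, and $\{y\in\U:\omega_1^{r,y}>\gamma\}$ is a base for $\U$ for every $\gamma<\omega_1$.
\end{enumerate}
\end{thm}

One level up, Ramsey ultrafilters can have bases of the least conceivable complexity. In Section~\ref{sec:two} we determine when they do.

\begin{thm}\label{thm:two}
For an ultrafilter $\U$ and a real $r$, the following are equivalent.
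\begin{enumerate}
\item $\U$ has a $\Pi^1_2(r)$ base.
\item $\U$ is $\Delta^1_3(r)$, and some $\Delta^1_2(r)$ set is not $\U$-Ramsey.
\end{enumerate}
\end{thm}

Section~\ref{sec:high} treats the higher levels with a different coding.

\begin{thm}\label{thm:high}
Let $n\geq 2$. If there is a $\Delta^1_n(r)$ ultrafilter, then every $\Delta^1_{n+1}(r)$ ultrafilter has a $\Pi^1_n(r)$ base.
\end{thm}

These results fit a single pattern. For $n\geq1$ consider the equivalence
\[
\U\text{ has a }\mathbf\Pi^1_n\text{ base}\iff \U\text{ is }\mathbf\Delta^1_{n+1}\text{ and some }\mathbf\Delta^1_n\text{ set is not }\U\text{-Ramsey}.\tag*{$(*)_n$}
\]

\begin{cor}\label{cor:all}
The equivalence $(*)_n$ holds for all $\U$ and all $n\geq1$, except possibly when $\U$ is Ramsey, $n\geq3$, and $n$ is the least number for which a $\mathbf\Delta^1_{n+1}$ ultrafilter exists.
\end{cor}

We do not know whether the exception can occur. The classical facts of effective descriptive set theory that we use can be found in \cite{Mos} and \cite{Sacks}.

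\section{Coding with a coloring}\label{sec:coding}

We identify $2^\omega$ with $\mathcal P(\omega)$, and write $x(0)<x(1)<\dots$ for the elements of $x\in[\omega]^\omega$. For finite sets, $p<q$ means $\max p<\min q$. We call $x$ \emph{almost homogeneous} for $c$ if $x\setminus m$ is homogeneous for some $m\in\omega$. Whenever a $\Delta^1_{n+1}(r)$ ultrafilter $\U$ is given, $\varphi$ denotes a $\Pi^1_n(r)$ formula with
\[ y\in\U\iff\exists w\in2^\omega\,\varphi(y,w).\]
As in \cite{Tornquist} and \cite{Schilhan}, the aim is to remove the quantifier $\exists w$ by storing $w$ in the elements of the family. We have to do so without changing $\U$, and inside any prescribed member of $\U$.

\begin{definition}
Let $z\in[\omega]^\omega$ and let $c$ be a coloring. Put
\begin{gather*}
e(z)=\{z(5i+4):i\in\omega\},\\
p_i=\{z(5i),z(5i+1)\},\qquad q_i=\{z(5i+2),z(5i+3)\}.
\end{gather*}
Call $i$ a \emph{signal} if $c(p_i)\neq c(q_i)$. If there are infinitely many signals $i_0<i_1<\dots$, define $d_c(z)\in2^\omega$ by $d_c(z)(k)=c(p_{i_k})$. Otherwise let $d_c(z)$ be constantly $0$.
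\end{definition}

The rule defining $d_c$ is von Neumann's rule for extracting fair bits from a biased coin \cite{vN}. The maps $e$ and $(c,z)\mapsto d_c(z)$ are arithmetical. The set $e(z)$ is recursive in $z$, and $d_c(z)$ is recursive in $c\oplus z$.

\begin{lemma}\label{lem:coding}
Let $\U$ be an ultrafilter and suppose that $x\in\U$ is not almost homogeneous for $c$. Then there is $x'\subseteq x$ in $\U$ with the following property. For all $y\in[x']^\omega$ and $w\in2^\omega$ there is $z\in[x]^\omega$ such that $e(z)=y$, $d_c(z)=w$, and $z$ is not almost homogeneous for $c$.
\end{lemma}

\begin{proof}
Every tail of $x$ contains pairs of both colors. So we can cut $\omega$ into finite intervals $I_0<I_1<\dots$ such that each $x\cap I_k$ contains pairs $p<q<s$ with colors $0,1,0$. Since $\U$ is an ultrafilter, there are $j<2$ and $l<7$ such that
\[x'=\{x(7i+l):i\geq1\}\cap\bigcup_{k\in\omega}I_{2k+j}\in\U.\]

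Let $y\in[x']^\omega$ and $w\in2^\omega$. Let $G_i$ be the set of elements of $x$ strictly between $y(i-1)$ and $y(i)$, where $y(-1)=-1$. Each $G_i$ is finite and has at least six elements. If $k\not\equiv j\pmod 2$, then $I_k$ misses $y$, so $x\cap I_k$ lies in a single $G_i$. Hence infinitely many $G_i$ contain pairs $p<q<s$ with colors $0,1,0$. Let $i_0<i_1<\dots$ list these indices.

We choose two pairs $p_i<q_i$ in each $G_i$. In $G_{i_k}$ we choose $p,q$ if $w(k)=0$ and $q,s$ if $w(k)=1$. In any other $G_i$ we take three pairs in increasing order and choose two of them that have the same color. Let $z=y\cup\bigcup_i(p_i\cup q_i)$. Then $e(z)=y$, the signals of $z$ are exactly the $i_k$, and $c(p_{i_k})=w(k)$. As $z$ has infinitely many signals, it is not almost homogeneous for $c$.
\end{proof}

\section{$\mathbf\Pi^1_1$ bases for non-Ramsey ultrafilters}\label{sec:main}

We will use the following theorem several times.

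\begin{fact}[Mathias \cite{Mathias}]
If $\U$ is a Ramsey ultrafilter, then every analytic set is $\U$-Ramsey.
\end{fact}

A base $X$ for $\U$ is never $\U$-Ramsey. Indeed, each $x\in\U$ has a subset in $X$ and also an infinite subset outside of $\U$. So the Fact, applied to the complement of $X$, gives another proof of Schilhan's theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An ultrafilter with a $\mathbf\Pi^1_1$ base is $\mathbf\Delta^1_2$, and by Schilhan's theorem it is not Ramsey. It remains to prove the second sentence. Let $\U$ be $\Delta^1_{n+1}(r)$ with no homogeneous set for $c$, and put
\[X=\{z\in[\omega]^\omega:\varphi(e(z),d_c(z))\}.\]
This set is $\Pi^1_n(r,c)$. If $z\in X$, then $e(z)\in\U$ and $e(z)\subseteq z$, so $z\in\U$.

Let $x\in\U$. All tails of $x$ are in $\U$, so $x$ is not almost homogeneous for $c$. Take $x'\in\U$ from Lemma~\ref{lem:coding} and $w$ with $\varphi(x',w)$. The lemma gives $z\subseteq x$ with $e(z)=x'$ and $d_c(z)=w$. Then $z\in X$.
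\end{proof}

\begin{remark}
The product $\U\otimes\U$ has no homogeneous set for the recursive coloring that records whether two points lie in the same column. So Theorem~\ref{thm:main} contains Schilhan's result on products. It also removes the need for Miller's method in this setting. If a recursive construction of a non-Ramsey ultrafilter under CH can be carried out in $L$ in a $\Delta^1_2$ way, the resulting ultrafilter has a coanalytic base.
\end{remark}

In many models no hypothesis besides definability is needed. As usual, $\mathfrak u$ is the ultrafilter number and $\mathfrak d$ is the dominating number.

\begin{cor}
If $\mathfrak u>\aleph_1$ or $\mathfrak d>\aleph_1$, then every $\mathbf\Delta^1_2$ ultrafilter has a $\mathbf\Pi^1_1$ base.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main} it suffices to derive $\mathfrak u=\mathfrak d=\aleph_1$ from a $\mathbf\Delta^1_2$ Ramsey ultrafilter $\U$. Write $\U=\bigcup_{\xi<\omega_1}B_\xi$ with each $B_\xi$ Borel. The set $A_\xi=\{y\in[\omega]^\omega:\exists b\in B_\xi\,(y\cap b=\emptyset)\}$ is analytic and disjoint from $\U$. By the Fact there is $x_\xi\in\U$ with $[x_\xi]^\omega\cap A_\xi=\emptyset$. This says that $x_\xi\setminus b$ is finite for all $b\in B_\xi$. So the sets $x_\xi\setminus m$ form a base of size $\aleph_1$. Since Ramsey ultrafilters are rapid, the increasing enumerations of these sets form a dominating family.
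\end{proof}

\section{Generic reals and keys}\label{sec:keys}

Write $x\subseteq^*b$ if $x\setminus b$ is finite. For $x\in[\omega]^\omega$ let $D_x=\{b\subseteq\omega:x\subseteq^*b\}$. For $b\subseteq\omega$ let $c_b$ be the coloring with $c_b(p)=1$ iff $\min p\in b$. Then $x$ is almost homogeneous for $c_b$ iff $b$ or $\omega\setminus b$ is in $D_x$.

The forcing and the inner models in this section are those used by Judah and Shelah \cite{JS} to prove that all $\mathbf\Sigma^1_2$ sets are Ramsey if all $\mathbf\Delta^1_2$ sets are. Lemma~\ref{lem:generic} is essentially theirs, and we prove it in the form we need.

A \emph{tree} is a set $T\subseteq[\omega]^{<\omega}$ closed under initial segments. We let $[T]$ be the set of $y\in[\omega]^\omega$ whose finite initial segments all lie in $T$. We write $s\sqsubseteq t$ if $s$ is an initial segment of $t$, and $t^\frown k$ for $t\cup\{k\}$ when $k$ is above all elements of $t$. Let $\suc_T(t)=\{k:t^\frown k\in T\}$.

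\begin{definition}
For an ultrafilter $D$, the forcing $\LL(D)$ consists of the trees $T$ with a node $s$, the \emph{stem}, such that all nodes of $T$ are $\sqsubseteq$-comparable with $s$ and $\suc_T(t)\in D$ whenever $s\sqsubseteq t\in T$. It is ordered by inclusion, and $\dot y$ names the union of the stems in the generic filter.
\end{definition}

Conditions with the same stem are compatible, so $\LL(D)$ is ccc.

\begin{lemma}\label{lem:generic}
Let $M$ be a transitive model of enough of ZFC. Suppose that $x\in[\omega]^\omega$ is almost homogeneous for every coloring in $M$, and that $D=D_x\cap M$ belongs to $M$. Then $D$ is an ultrafilter in $M$, and the following hold.
\begin{enumerate}[(a)]
\item For every $y\in[x]^\omega$, the set $G_y=\{T\in\LL(D)^M:y\in[T]\}$ is a generic filter over $M$, with generic real $y$.
\item For every sentence of the forcing language there are $m\in\omega$ and a condition $T$ with empty stem such that $T$ decides the sentence and $[x\setminus m]^\omega\subseteq[T]$.
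\item For every real $r\in M$ there is $\gamma<\omega_1$ with $\omega_1^{r,y}\leq\gamma$ for all $y\in[x]^\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
The colorings $c_b$ show that $D$ is an ultrafilter in $M$.

\begin{claim}
Let $t\mapsto B_t$ be a map in $M$ from $[\omega]^{<\omega}$ to $D$. There is $m$ such that $x\setminus m\subseteq B_\emptyset$, and $k\in B_t$ whenever $t\subseteq x$ is finite and nonempty, $k\in x$ and $m\leq\max t<k$.
\end{claim}

\begin{proof}
For $i<k$, give $\{i,k\}$ color $1$ iff $k\in\bigcap_{t\subseteq i+1}B_t$. This coloring is in $M$, so it is constant on the pairs from some $x\setminus m$. For each $i$, almost all $k\in x$ give color $1$, so the constant value is $1$. Increase $m$ so that also $x\setminus m\subseteq B_\emptyset$.
\end{proof}

(a) If $T,T'\in G_y$, then their stems are initial segments of $y$, and $T\cap T'$ is a condition with the longer stem. So $G_y$ is a filter. Let $E\in M$ be dense, and work in $M$. Give $t$ rank $0$ if it is the stem of a condition in $E$, and in that case fix such a condition $T_t$. Otherwise let $\rk(t)$ be the least $\xi$, if there is one, such that $\{k:\rk(t^\frown k)<\xi\}\in D$.

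If $t$ has no rank, then $\{k:t^\frown k\text{ has no rank}\}\in D$, because $D$ is an ultrafilter. We could then build a condition with stem $t$ in which no node extending $t$ has a rank. It would have no extension in $E$. So every $t$ has a rank. Let $B_t\in D$ be the intersection of the following finitely many sets:
\begin{itemize}
\item $\{k:\rk(t^\frown k)<\rk(t)\}$, if $\rk(t)>0$;
\item $\suc_{T_u}(t)$, for each $u\sqsubseteq t$ of rank $0$ with $t\in T_u$.
\end{itemize}
By the Claim, for every long enough initial segment $t$ of $y$, the next element of $y$ is in $B_t$. The ranks of these segments decrease until one of them, say $u$, has rank $0$. By induction all longer initial segments of $y$ lie in $T_u$. Hence $T_u\in G_y\cap E$.

(b) Working in $M$, call $t$ \emph{deciding} if some condition with stem $t$ decides the sentence. Suppose that $t^\frown k$ is deciding for all $k$ in a set in $D$. The decision is the same on a smaller set in $D$, and the union of the corresponding conditions shows that $t$ is deciding. So if $\emptyset$ were not deciding, we could build a condition without deciding nodes, which is absurd. Let $T$ have empty stem and decide the sentence. Apply the Claim to $B_t=\suc_T(t)$ for $t\in T$ and $B_t=\omega$ for $t\notin T$. The resulting $m$ satisfies $[x\setminus m]^\omega\subseteq[T]$.

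(c) By the ccc there is $\gamma<\omega_1^M$ such that $\omega_1^{r,\dot y}\leq\gamma$ is forced over $M$. Now use (a) and the absoluteness of $\omega_1^{r,y}$ to $M[y]$.
\end{proof}

Fix $r\subseteq\omega$. For $x\in[\omega]^\omega$ let $N^x=\bigcup_\alpha N^x_\alpha$ be the constructible hierarchy relative to the predicates $r$ and $D_x$. Thus $N^x_{\alpha+1}$ consists of the sets definable with parameters over
\[(N^x_\alpha,\in,r\cap N^x_\alpha,D_x\cap N^x_\alpha).\]
The class $N^x=L[r,D_x]$ is an inner model of ZFC that contains $r$ and $D_x\cap N^x$. Let $<_x$ be its canonical well-order, in which every level is an initial segment. Membership in $D_x$ is arithmetical in $x$. So the levels and their well-orders are computed correctly in every admissible set containing $r$ and $x$.

\begin{definition}
The \emph{key} of $x$ is the $<_x$-least coloring $c\in N^x$ for which $x$ is not almost homogeneous, if there is one. In that case $\alpha_x$ is the least $\alpha$ with $c\in N^x_{\alpha+1}$.
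\end{definition}

If $x$ has no key, then Lemma~\ref{lem:generic} applies with $M=N^x$. If $x$ has a key, then its subsets can find it:

\begin{lemma}\label{lem:key}
The relation ``$c$ is the key of $x$'' is $\Sigma^1_2(r)$. If $c$ is the key of $x$, then $\alpha_x<\omega_1$ and the following hold for all $y\in[x]^\omega$.
\begin{enumerate}[(a)]
\item If $\omega_1^{r,y}>\alpha_x$, then $c$ is $\Delta^1_1(r,y)$.
\item If $y$ is not almost homogeneous for $c$, then $c$ is the key of $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
If an admissible set containing $r,x,c$ believes that $c$ is the key of $x$, then this is true. Conversely, if $c$ is the key of $x$, collapse a countable elementary submodel of a large $H(\theta)$ that contains $r,x,c$. The result is a countable admissible set with this belief. Hence the relation is $\Sigma^1_2(r)$ and $\alpha_x<\omega_1$.

Let $\alpha=\alpha_x$ and $y\in[x]^\omega$. An infinite $b\subseteq\omega$ in $N^x_\alpha$ is definable over some $N^x_\beta$ with $\omega\leq\beta<\alpha$. The coloring $c_b$ is then definable over the same level, so $c_b\in N^x_\alpha$. By the choice of $\alpha$, the set $x$ is almost contained in $b$ or in its complement. Thus $b\in D_x$ iff $b\in D_y$, and so $D_x\cap N^x_\alpha=D_y\cap N^x_\alpha$. By induction on $\beta\leq\alpha+1$ it follows that $N^y_\beta=N^x_\beta$, with the same well-order.

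In case (a), $N^y_{\alpha+1}$ belongs to the admissible set $L_{\omega_1^{r,y}}[r\oplus y]$, whose reals are the $\Delta^1_1(r,y)$ reals. In case (b), the colorings before $c$ are the same in $<_x$ and in $<_y$. The set $x$ is almost homogeneous for all of them, and hence so is $y$.
\end{proof}

\section{Lightface $\Pi^1_1$ bases}\label{sec:light}

The first implication below is the boundedness argument of \cite[Section 4]{Schilhan}.

\begin{proof}[Proof of Theorem~\ref{thm:light}]
(1) implies (2): Let $X$ be a $\Pi^1_1(r)$ base, so that $\U$ is $\Delta^1_2(r)$. Write $X=f^{-1}(\WO)$, where $f$ is recursive in $r$ and $\WO$ is the set of codes of well-orders. Suppose that (2) fails for $\gamma$. Then there is $x\in\U$ with $\omega_1^{r,y}\leq\gamma$ for all $y\in\U\cap[x]^\omega$. Hence $X\cap[x]^\omega$ is the set of $y\in[x]^\omega$ such that $f(y)$ codes an ordinal below $\gamma$. This is a Borel base for $\U$. But then $\U$ is analytic, which is impossible as $\U$ does not have the Baire property.

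(2) implies (1): Let
\[X=\{z\in[\omega]^\omega:\exists w\in\Delta^1_1(r,z)\ \varphi(e(z),w)\}.\]
By Kleene's theorem on restricted quantification \cite[4D.3]{Mos}, $X$ is $\Pi^1_1(r)$. As before, $X\subseteq\U$.

Let $x\in\U$. By (2), the ordinals $\omega_1^{r,y}$ for $y\in[x]^\omega$ are unbounded in $\omega_1$. By Lemma~\ref{lem:generic}(c), $x$ must have a key $c$. Let $x'$ be given by Lemma~\ref{lem:coding} for $x$ and $c$. Using (2) again, choose $y\subseteq x'$ in $\U$ with $\omega_1^{r,y}>\alpha_x$. Choose $w$ with $\varphi(y,w)$, and then $z\subseteq x$ with $e(z)=y$ and $d_c(z)=w$.

The set $y$ is recursive in $z$, the coloring $c$ is $\Delta^1_1(r,y)$ by Lemma~\ref{lem:key}(a), and $w$ is recursive in $c\oplus z$. So $w\in\Delta^1_1(r,z)$ and $z\in X$.
\end{proof}

\begin{cor}\label{cor:parameter}
Every $\Delta^1_2(r)$ ultrafilter is isomorphic to a $\Delta^1_2(r)$ ultrafilter without a $\Pi^1_1(r)$ base. In particular, in $L$ there is a $\Delta^1_2$ ultrafilter that has a $\mathbf\Pi^1_1$ base but no $\Pi^1_1$ base.
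\end{cor}

\begin{proof}
Let $Z$ be the set of $x\in[\omega]^\omega$ such that $\{\omega_1^{r,y}:y\in[x]^\omega\}$ is bounded in $\omega_1$. We have $x\in Z$ iff there is a well-order of $\omega$ that is not isomorphic to any relation recursive in $r\oplus y$ for any $y\in[x]^\omega$. So $Z$ is $\Sigma^1_2(r)$.

To see that $Z\neq\emptyset$, take a countable transitive model $M\ni r$ of enough of ZFC and some $D$ which is an ultrafilter in $M$. By Ramsey's theorem and diagonalization, there is an infinite $x$ that is almost contained in every member of $D$ and almost homogeneous for every coloring in $M$. Then $D_x\cap M=D$, and $x\in Z$ by Lemma~\ref{lem:generic}(c).

By the Kondo--Addison theorem, $Z$ has a $\Delta^1_2(r)$ element $x$. If $\U$ is $\Delta^1_2(r)$, then so is its isomorphic copy $\{b:\{i:x(i)\in b\}\in\U\}$. This copy contains $x$, so by Theorem~\ref{thm:light} it has no $\Pi^1_1(r)$ base. For the last assertion, start with $\U\otimes\U$ for a $\Delta^1_2$ ultrafilter $\U$ in $L$. The copy is not Ramsey, so Theorem~\ref{thm:main} applies to it.
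\end{proof}

\section{$\Delta^1_3$ versus $\Pi^1_2$}\label{sec:two}

Having a key is a $\Sigma^1_2(r)$ property, so we cannot put it into the definition of a $\Pi^1_2(r)$ base. The next lemma provides a substitute.

\begin{lemma}\label{lem:H}
For every $\Delta^1_2(r)$ set $A\subseteq[\omega]^\omega$ there is a $\Sigma^1_2(r)$ set $H\subseteq[\omega]^\omega$ such that
\begin{enumerate}[(a)]
\item every $x\in H$ has a tail that is homogeneous for $A$,
\item every $x\in[\omega]^\omega\setminus H$ has a key.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A_0=A$ and $A_1=[\omega]^\omega\setminus A$. Choose $\Pi^1_1(r)$ formulas $\psi_i$ with $y\in A_i$ iff $\exists v\subseteq\omega\ \psi_i(y,v)$. For a double sequence $\bar S=\langle S_{k,j}:k,j\in\omega\rangle$ of possibly empty trees, let $g_{\bar S}(y)=\{k:\exists j\ y\in[S_{k,j}]\}$. Define
\[x\in H\iff\exists i<2\ \exists m\ \exists\bar S\ \forall y\in[x\setminus m]^\omega\ \psi_i(y,g_{\bar S}(y)).\]
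Then $H$ is $\Sigma^1_2(r)$ and (a) holds.

Suppose that $x$ has no key, and let $M=N^x$. Applying Lemma~\ref{lem:generic}(b) twice and intersecting, we get $m$ and a condition $T$ such that $[x\setminus m]^\omega\subseteq[T]$ and $T$ decides both sentences $\exists v\,\psi_i(\dot y,v)$. The set $y_0=x\setminus m$ is generic over $M$ and lies in some $A_i$. By Shoenfield absoluteness, $M[y_0]\models\exists v\,\psi_i(y_0,v)$. So $T$ forces $\exists v\,\psi_i(\dot y,v)$, and there is a name $\dot v\in M$ for a subset of $\omega$ such that $T$ forces $\psi_i(\dot y,\dot v)$.

In $M$, choose for each $k$ an antichain that is maximal among the conditions forcing $k\in\dot v$. By the ccc we can list it as $\langle S_{k,j}:j\in\omega\rangle$, padding with empty trees if necessary. For $y\in[x\setminus m]^\omega$, the filter $G_y$ is generic and contains $T$, and $\dot v[G_y]=g_{\bar S}(y)$. So $\psi_i(y,g_{\bar S}(y))$ holds in $M[y]$ and therefore in $V$. Thus $x\in H$.
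\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
(1) implies (2): Let $X$ be a $\Pi^1_2(r)$ base, so that $\U$ is $\Delta^1_3(r)$. For $j<2$ let
\[X_j=\{z\in[\omega]^\omega:\{z(2i+j):i\in\omega\}\in X\}.\]
These sets are $\Pi^1_2(r)$, and they are disjoint since $X\subseteq\U$. By the separation property of $\Pi^1_2(r)$, there is a $\Delta^1_2(r)$ set $A$ that includes $X_0$ and misses $X_1$.

Let $x\in\U$. For some $l<2$ the set $\{x(2i+l):i\geq1\}$ is in $\U$, so it has a subset $y\in X$. Adding to $y$ the successors in $x$ of its elements gives a member of $X_0\cap[x]^\omega$. Adding their predecessors instead gives a member of $X_1\cap[x]^\omega$. So $A$ is not $\U$-Ramsey.

(2) implies (1): Let $A$ be $\Delta^1_2(r)$ and not $\U$-Ramsey, and take $H$ from Lemma~\ref{lem:H}. Then $H\cap\U=\emptyset$. Define $X\subseteq[\omega]^\omega$ by
\[z\in X\iff z\notin H\wedge\forall c\,\big(c\text{ is the key of }z\rightarrow\varphi(e(z),d_c(z))\big).\]
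By Lemma~\ref{lem:key}, $X$ is $\Pi^1_2(r)$. Each $z\in X$ has a key, so $e(z)\in\U$ and $z\in\U$.

Let $x\in\U$. Then $x\notin H$, so $x$ has a key $c$. Take $x'$ from Lemma~\ref{lem:coding} and $w$ with $\varphi(x',w)$. There is $z\subseteq x$, not almost homogeneous for $c$, with $e(z)=x'$ and $d_c(z)=w$. Since $z\supseteq x'$, we have $z\in\U$ and hence $z\notin H$. By Lemma~\ref{lem:key}(b), the key of $z$ is $c$. So $z\in X$.
\end{proof}

When the pseudointersection number $\mathfrak p$ is large, the second level behaves like the first.

\begin{cor}
If $\mathfrak p>\aleph_1$, then an ultrafilter has a $\mathbf\Pi^1_2$ base iff it is $\mathbf\Delta^1_3$ and not Ramsey.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main} we only have to exclude a $\mathbf\Pi^1_2$ base $X$ for a Ramsey ultrafilter $\U$. We may assume that $X$ is closed under finite changes. Then $[\omega]^\omega\setminus X$ is a union of Borel sets $B_\xi$, $\xi<\omega_1$, each closed under finite changes. By the Fact, some $x_\xi\in\U$ is homogeneous for $B_\xi$. As $x_\xi$ has a subset in $X$, we get $[x_\xi]^\omega\cap B_\xi=\emptyset$. A pseudointersection $x$ of all the $x_\xi$ then satisfies $[x]^\omega\subseteq X\subseteq\U$, which is absurd.
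\end{proof}

\section{The higher levels}\label{sec:high}

Let $\mathbb Z_2$ be the group of $2$-adic integers, identified with $2^\omega$ by binary digits. Given an ultrafilter $\V$ and $z\subseteq\omega$, let $\ell(z)\in\mathbb Z_2$ be the $\V$-limit of the sequence $\langle|z\cap m|:m\in\omega\rangle$. In other words, for $k\in\omega$ and $a<2^k$,
\[\ell(z)\equiv a\pmod{2^k}\iff\{m:|z\cap m|\equiv a\pmod{2^k}\}\in\V.\]
The map $\ell$ is additive on disjoint sets, and its graph is $\Delta^1_n(r)$ if $\V$ is. Removing one point from $z$ lowers $\ell(z)$ by $1$. So $\{z\in[\omega]^\omega:\ell(z)\text{ is even}\}$ has no homogeneous set at all. This is the classical way of getting a non-Ramsey set from an ultrafilter. We will use all the digits of $\ell$.

\begin{lemma}\label{lem:adic}
Let $\U,\V$ be ultrafilters and $x\in\U$. There is $y\subseteq x$ in $\U$ such that for every $t\in\mathbb Z_2$ there is $z$ with $y\subseteq z\subseteq x$ and $\ell(z)=t$.
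\end{lemma}

\begin{proof}
Cut $\omega$ into finite intervals $I_0<I_1<\dots$ with $|x\cap I_k|\geq2^k$. For some $j<3$, the set $J=\bigcup_iI_{3i+j}$ is in neither $\U$ nor $\V$. Let $y=x\setminus J$.

Given $t$, put $t'=t-\ell(y)$. Recursively choose $a_i\subseteq x\cap I_{3i+j}$ so that
\[|a_0|+\dots+|a_i|\equiv t'\pmod{2^i},\]
and let $a=\bigcup_ia_i$. If $m\notin J$ lies above $I_{3i+j}$, then $|a\cap m|=|a_0|+\dots+|a_{i'}|$ for some $i'\geq i$. So $|a\cap m|\equiv t'\pmod{2^i}$. For each $i$ the set of these $m$ is in $\V$, and therefore $\ell(a)=t'$. The set $z=y\cup a$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
Let $\V$ be $\Delta^1_n(r)$ and let $\U$ be $\Delta^1_{n+1}(r)$. Define
\[z\in X\iff\forall y,w\in2^\omega\,\big(\ell(z)=y\oplus w\rightarrow y\subseteq z\wedge\varphi(y,w)\big).\]
Then $X$ is $\Pi^1_n(r)$. Every value of $\ell$ has the form $y\oplus w$, so $X\subseteq\U$. Given $x\in\U$, take $y$ from Lemma~\ref{lem:adic} and $w$ with $\varphi(y,w)$. There is $z$ with $y\subseteq z\subseteq x$ and $\ell(z)=y\oplus w$, and this $z$ is in $X$.
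\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
Suppose that $\U$ has no homogeneous set for some coloring $c$. Then the clopen set $\{y:c(\{y(0),y(1)\})=0\}$ is not $\U$-Ramsey, and $(*)_n$ follows from Theorem~\ref{thm:main} for every $n$.

Now let $\U$ be Ramsey. Both sides of $(*)_1$ are false by the Fact, and $(*)_2$ follows from Theorem~\ref{thm:two}. Let $n\geq3$. If there is no $\mathbf\Delta^1_{n+1}$ ultrafilter, both sides of $(*)_n$ are false. If there is a $\mathbf\Delta^1_n$ ultrafilter, then the parity of $\ell$ gives a $\mathbf\Delta^1_n$ set that is not $\U$-Ramsey, and $(*)_n$ follows from Theorem~\ref{thm:high}.
\end{proof}

There is a $\Delta^1_2$ ultrafilter in $L$. So in $L$, for all $n\geq2$, every $\Delta^1_{n+1}(r)$ ultrafilter has a $\Pi^1_n(r)$ base. Large cardinals give the opposite behavior for Ramsey ultrafilters. The next proposition is a standard consequence of universal Baireness (compare \cite{FMW}).

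\begin{prop}\label{prop:lc}
Let $n\geq2$ and suppose that there are $n-2$ Woodin cardinals and a measurable cardinal above them. If $\U$ is Ramsey, then every $\mathbf\Sigma^1_n$ set is $\U$-Ramsey. Hence $\U$ has no $\mathbf\Pi^1_n$ base.
\end{prop}

\begin{proof}
Let $A$ be $\mathbf\Sigma^1_n$. By the theorems of Martin--Steel \cite{MS} and Martin--Solovay (see \cite{Larson}), there are trees $T_0,T_1$ on $\omega\times\mathrm{Ord}$ with $A=p[T_0]$ whose projections are complementary in $V$ and after every forcing of size at most $2^{\aleph_0}$. Let $M$ be the transitive collapse of a countable elementary submodel of a large $H(\theta)$ containing $\U,T_0,T_1$. Let $\bar T_i$ be the image of $T_i$, so that $p[\bar T_i]\subseteq p[T_i]$.

Since $\U$ is Ramsey, and hence a P-point, some $x\in\U$ is almost homogeneous for all colorings in $M$. Then $D_x\cap M=\U\cap M\in M$. Apply Lemma~\ref{lem:generic}(a),(b) to the sentence $\dot y\in p[\bar T_0]$. We get $m$ and $i$ with $[x\setminus m]^\omega\subseteq p[\bar T_i]$. So $x\setminus m$ is homogeneous for $A$.
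\end{proof}

For $n\geq 2$, the canonical inner model $M_{n-1}$ with $n-1$ Woodin cardinals satisfies the hypothesis of Proposition~\ref{prop:lc}. It also has a $\Sigma^1_{n+1}$-good well-order of the reals of type $\omega_1$ \cite{Steel}. The usual recursion along this well-order produces a $\Delta^1_{n+1}$ Ramsey ultrafilter, which has no $\mathbf\Pi^1_n$ base. So, granting these cardinals, the non-Ramsey hypothesis in Theorem~\ref{thm:main} is needed at every level, and $\Delta^1_n(r)$ cannot be weakened to $\Delta^1_{n+1}(r)$ in Theorem~\ref{thm:high}. Note that $(*)_n$ still holds in this model. The one case not covered by Corollary~\ref{cor:all} is the following.

\begin{quest}
Let $n\geq3$ and suppose that there is no $\mathbf\Delta^1_n$ ultrafilter. Must $(*)_n$ hold for every $\mathbf\Delta^1_{n+1}$ Ramsey ultrafilter?
\end{quest}

\end{document}
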